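\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\OG}[3]{\mathcal O_{#1}(G(#2,#3))}
\newcommand{\OM}[3]{\mathcal O_{#1}(M(#2,#3))}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\title{The full automorphism groupoid of the quantum Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Allman and Grabowski quantized the dihedral symmetry of the Grassmannian by means of a groupoid whose objects are certain cocycle twists of $\OG qmn$, and asked whether this symmetry can be enlarged.

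We classify the graded isomorphisms between all cocycle twists of quantum Grassmannians, over any field, for $q^2\neq1$ and $2\le m\le n-2$. Up to the torus and complementation of index sets they are all dihedral, and after adjoining an $n$-th root of $q$ the whole dihedral group acts on a single twist. If $q$ is not a root of unity then every isomorphism is graded, so the full groupoid is determined. At roots of unity the answer depends on $m$ and $n$: every automorphism of $\OG qmn$ is graded if and only if $n$ is even and coprime to $m$.
\end{abstract}

\section{Introduction}

Permuting the coordinates of an $n$-dimensional vector space permutes its $m$-dimensional subspaces, and so the symmetric group $S_n$ acts on the Grassmannian $G(m,n)$ and on its homogeneous coordinate ring. Much of this symmetry is lost when extra structure is imposed. The part that tends to survive is the dihedral group $I_2(n)$ generated by the cycle $c=(1\,2\,\cdots\,n)$ and the longest element $w_0$. For instance, Yakimov (\cite{Yak-cyc}) showed that $I_2(n)$ preserves the standard Poisson structure up to sign.

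For the quantum Grassmannian $\OG qmn$ even $c$ fails to act. Launois and Lenagan (\cite{LL-twist}) found that it induces instead an isomorphism between $\OG qmn$ and a cocycle twist. Allman and Grabowski (\cite{AG}) built from this an infinite sequence of twists, joined by isomorphisms lifting $c$ and anti-isomorphisms lifting $w_0$, and so obtained a groupoid quantizing the action of $I_2(n)$. They left open whether it can be extended, and in particular whether the action of $S_n$ has a quantum analogue.

The closest later result is again due to Launois and Lenagan (\cite{LL-aut}). For $q$ not a root of unity, they proved that the automorphism group of the untwisted algebra $\OG qmn$ is a torus $(\K^*)^n$, extended by an involution when $n=2m$. This does not cover twists or roots of unity. More is known for quantum matrices. Jin (\cite{Jin}) has found the graded automorphisms of multiparameter square quantum matrices, and all of their automorphisms when the parameters generate a torsion-free group, while Gaddis and Lamkin (\cite{GaLa}) have constructed non-graded automorphisms at roots of unity. The general rigidity theorems of Yakimov (\cite{Yak-rig}) and of Goodearl and Yakimov (\cite{GY}) require a saturation hypothesis, which excludes the algebras $\OG qmn$ at roots of unity. For quantum cluster algebras at roots of unity, Wu and Yakimov (\cite{WY}) have described two distinguished groups of automorphisms, the Frobenius and ozone groups.

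In this paper we consider the groupoid whose objects are \emph{all} cocycle twists of all the algebras $\OG qmn$ with $q^2\ne1$ and $2\le m\le n-2$, and whose arrows are \emph{all} isomorphisms and anti-isomorphisms. The base field is arbitrary. Our main result, Theorem~\ref{thm:main}, lists the graded arrows. Each of them rescales the quantum minors and permutes their index sets by an element of $I_2(n)$, possibly combined with complementation. Such a permutation occurs exactly when it respects the commutation scalars of minors differing in one index. Thus no choice of twists extends the construction of \cite{AG} to a larger subgroup of $S_n$. On the other hand, one object is enough to carry the dihedral symmetry: if $q$ has an $n$-th root then $I_2(n)$ acts on one particular twist by permuting the minors, with no correcting scalars (Theorem~\ref{thm:action}).

We then turn to arrows that are not graded. If $q$ is not a root of unity there are none, whatever the cocycle (Theorem~\ref{thm:generic}). This determines the groupoid completely, and the theorem of \cite{LL-aut} is the case of the trivial cocycle. When $q$ and the twisting parameters are roots of unity, we give a necessary and sufficient condition for non-graded automorphisms to exist (Theorem~\ref{thm:twin}). For the untwisted algebra the outcome does not depend on the order of $q$: the theorem of \cite{LL-aut} remains true at a root of unity if and only if $n$ is even and $\gcd(m,n)=1$ (Theorem~\ref{thm:roots}). We do not give generators for the automorphism group when non-graded automorphisms exist, and for $q$ a root of unity with a twist of infinite order we prove only that our condition is necessary.

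The paper is arranged in four further sections. Section~\ref{s:action} collects the results we quote and constructs the dihedral action. The graded isomorphisms are classified in Section~\ref{s:graded}. In Section~\ref{s:unipotent} we adapt Yakimov's method of extremal rays (\cite{Yak-rig}) to quantum tori that need not be saturated, and deal with $q$ not a root of unity. Roots of unity are the subject of Section~\ref{s:roots}.

\section{A dihedral action on a single twist}\label{s:action}

\subsection{Definitions and prerequisite results}

Let $\K$ be a field; algebras and their homomorphisms are over $\K$. Unless stated otherwise, $q\in\K^*$ satisfies $q^2\neq1$, and $2\le m\le n-2$. The quantum matrix algebra $\OM qmn$ has generators $X_{ri}$, for $1\le r\le m$ and $1\le i\le n$, and relations
\begin{gather*}
X_{ri}X_{rj}=qX_{rj}X_{ri},\qquad X_{ri}X_{si}=qX_{si}X_{ri},\qquad X_{rj}X_{si}=X_{si}X_{rj},\\
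X_{ri}X_{sj}-X_{sj}X_{ri}=(q-q^{-1})X_{rj}X_{si}
\end{gather*}
for $r<s$ and $i<j$. It is a domain with a basis of ordered monomials. The quantum minor of an $m$-subset $I=\{i_1<\dots<i_m\}$ of $\{1,\dots,n\}$ is
\[
[I]=\sum_{\sigma\in S_m}(-q)^{l(\sigma)}X_{1i_{\sigma(1)}}\cdots X_{mi_{\sigma(m)}}
=\sum_{\sigma\in S_m}(-q)^{l(\sigma)}X_{\sigma(1)i_1}\cdots X_{\sigma(m)i_m},
\]
and these minors generate the subalgebra $\OG qmn$. We write $Sij$ for $S\cup\{i,j\}$ and $I^{\mathsf c}$ for the complement of $I$. Two elements \emph{quasi-commute} if they commute up to a nonzero scalar. The following facts hold for every $q\in\K^*$.

\begin{enumerate}[(F1)]
\item (\cite{KLR}, \cite{LR}) The standard monomials $[I_1]\cdots[I_k]$, where $I_1\le\dots\le I_k$ in the componentwise order, form a basis of $\OG qmn$. Its Gelfand--Kirillov dimension is $N=m(n-m)+1$.
\item (\cite{LZ}) If $J\setminus I=J'\sqcup J''$ with $J'<I\setminus J<J''$ elementwise, then $[I][J]=q^{|J''|-|J'|}[J][I]$. The sets $I$ and $J$ are called \emph{weakly separated} if this condition holds for $(I,J)$ or for $(J,I)$.
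\item (\cite{KLR}) If $|U|=m-1$ and $|W|=m+1$, then there are integers $e_j$ such that $\sum_{j\in W\setminus U}(-q)^{e_j}[U\cup\{j\}][W\setminus\{j\}]=0$.
\item If $|S|=m-2$ and $i<j<k<l$ lie outside $S$, then
\begin{align*}
[Sik][Sjl]&=q^{-1}[Sij][Skl]+q\,[Sil][Sjk],\\
[Sjl][Sik]&=q^{-1}[Sij][Skl]+q^{-1}[Sil][Sjk].
\end{align*}
These are the relations of $\OG q24$ (\cite[Section~3]{LL-twist}), extended by the quantum Muir law (\cite[Theorem~3.4]{KL}).
\end{enumerate}

For $0\le\alpha<n$ let $M_\alpha=\{\alpha+1,\dots,\alpha+m\}$, with entries read modulo $n$. By (F2), the \emph{consecutive minors} $[M_\alpha]$ quasi-commute with every minor, so they are normal.

We shall twice need to specialise a result proved for generic $q$. The definitions make sense over $R=\Z[q^{\pm1}]$ with $q$ an indeterminate. In each degree, the inclusion of the Grassmannian algebra in the matrix algebra has the same rank over every residue field of $R$, by (F1). Its cokernel is therefore projective, and so $\OG qmn$ is always obtained from its $R$-form by base change.

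\subsection{The family of twists}

Let $\ep_1,\dots,\ep_n$ be the standard basis of $\Z^n$ and put $\ep_I=\sum_{i\in I}\ep_i$. The vectors $\ep_I$ with $|I|=m$ generate the lattice $L$ of those $s\in\Z^n$ for which $\deg s=\frac1m\sum_i s_i$ is an integer. The algebra $\OG qmn$ is $L$-graded, with $[I]$ of \emph{content} $\ep_I$ and of \emph{degree} $1$. The word ``graded'' on its own refers to the degree.

Given a $2$-cocycle $\chi\colon L\times L\to\K^*$ with $\chi(0,0)=1$, the twist $A^\chi$ of an $L$-graded algebra $A$ is the space $A$ with the product $x*y=\chi(s,t)xy$, for $x,y$ of contents $s,t$. Since $L$ can be totally ordered, a twist of a domain is a domain. Two standard observations will be used repeatedly.

First, $\beta_\chi(s,t)=\chi(s,t)/\chi(t,s)$ is an alternating bicharacter. As $L$ is free abelian, $\beta_\chi=\beta_{\chi'}$ implies that $\chi(s,t)/\chi'(s,t)=f(s)f(t)/f(s+t)$ for some $f\colon L\to\K^*$. Multiplication by $f(s)$ in content $s$ is then an isomorphism $A^\chi\to A^{\chi'}$.

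Second, isomorphisms can be twisted. If an isomorphism $A\to B$ changes contents by a lattice isomorphism $\pi$, then it is also an isomorphism $A^{\pi^*\chi}\to B^\chi$, where $(\pi^*\chi)(s,t)=\chi(\pi s,\pi t)$.

\begin{defn}
Let $\FF$ be the family of all algebras $\OG qmn^\chi$ with $q^2\ne1$ and $2\le m\le n-2$. If $[I]$ and $[J]$ quasi-commute in $A\in\FF$, define $\kappa_A(I,J)$ by $[I][J]=\kappa_A(I,J)[J][I]$. Call $I$ and $J$ \emph{adjacent} if $|I\setminus J|=1$.
\end{defn}

Here, and from now on, products are taken in the algebra under discussion. By (F2),
\begin{equation}\label{eq:kappa}
\kappa_A(I,J)=q\,\beta_\chi(\ep_I,\ep_J)\qquad\text{if } I\setminus J=\{i\},\ J\setminus I=\{j\},\ i<j.
\end{equation}
The torus $\HH=\mathrm{Hom}(L,\K^*)\cong(\K^*)^n$ acts faithfully on $A$ through the $L$-grading. All the objects of the groupoid of \cite{AG} are twists of $\OG qmn$.

\subsection{Rotations, reflections and complements}

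\begin{lem}\label{lem:basic}
There are isomorphisms
\begin{enumerate}[\rm(a)]
\item $\OG qmn^\Gamma\to\OG qmn$, $[I]\mapsto[c(I)]$, where $\Gamma(s,t)=q^{s_n\deg t-t_n\deg s}$;
\item $\OG qmn\to\OG{q^{-1}}mn$, $[I]\mapsto[w_0(I)]$;
\item $\OG qmn^{\mathrm{op}}\to\OG{q^{-1}}mn$, $[I]\mapsto[I]$;
\item $\OG qmn\to\OG q{n-m}n$, $[I]\mapsto[w_0(I^{\mathsf c})]$;
\item $\OG{-q}mn\to\OG qmn^\eta$, $[I]\mapsto[I]$, for a suitable cocycle $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Adjoin $p$ with $p^m=q^2$ and put $\Gamma_0(s,t)=\prod_{j\ne n}p^{s_nt_j}$. By \cite[Theorem~5.9]{LL-twist}, there is an isomorphism $\OG qmn^{\Gamma_0}\to\OG qmn$ sending $[I]$ to $q^{-2}[c(I)]$ if $n\in I$ and to $[c(I)]$ otherwise. Now $\Gamma_0(s,t)/\Gamma(s,t)=f(s)f(t)/f(s+t)$ for $f(s)=p^{s_n(s_n-1)/2}q^{-s_n(\deg s+1)}$, and $f(\ep_I)$ is $q^{-2}$ if $n\in I$ and $1$ otherwise. This gives (a) over $\K(p)$. The map restricts to the $\K$-algebras generated by the minors.

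For (b) and (c) see \cite[Section~2.4]{AG}, where they are taken from \cite{KLR} and \cite{LR}. Part (d) is proved for generic $q$ in \cite[Section~3]{LL-aut}, and follows in general by base change.

(e) Grade $\OM qmn$ by $\Z^m\times\Z^n$, using rows and columns, and twist by the sign bicharacter for which $X_{ri}*X_{sj}$ acquires one sign if $r>s$ and another if $i>j$. The twisted generators satisfy the relations of $\OM{-q}mn$, and their ordered monomials form a basis. The monomial $X_{1i_{\sigma(1)}}*\dots*X_{mi_{\sigma(m)}}$ acquires the sign $(-1)^{l(\sigma)}$, so minors correspond to minors. On $\OG qmn$ the row grading is determined by the degree, so the bicharacter restricts to one on $L$.
\end{proof}

By (c), the family $\FF$ is closed under passing to opposite algebras. Statements about isomorphisms within $\FF$ therefore include anti-isomorphisms.

We can now replace the dihedral groupoid by a group. For $m=2$, a rotation-invariant quantization is already known in the form of Muller's skein algebra of a marked disc (\cite{Muller}).

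\begin{thm}\label{thm:action}
Suppose that $\rho\in\K$ satisfies $\rho^n=q$. Put $\omega(s)=\sum_i is_i$ and
\[
\chi_\rho(s,t)=\rho^{\,\omega(s)\deg t-\omega(t)\deg s},\qquad D_\rho=\OG qmn^{\chi_\rho}.
\]
Then $w\cdot[I]=[w(I)]$ defines an action of $I_2(n)$ on $D_\rho$, in which rotations are automorphisms and reflections are anti-automorphisms. If $n=2m$, then $[I]\mapsto[w_0(I^{\mathsf c})]$ is a further automorphism.
\end{thm}

\begin{proof}
We have $\omega(cs)=\omega(s)+m\deg s-ns_n$, so $c^*\chi_\rho=\chi_\rho/\Gamma$. Twisting Lemma~\ref{lem:basic}(a) by $\chi_\rho$ thus gives an automorphism of $D_\rho$. Next, $\omega(w_0s)=(n+1)m\deg s-\omega(s)$, so $\chi_\rho(w_0t,w_0s)=\chi_\rho(s,t)$. Hence the anti-automorphism $[I]\mapsto[w_0(I)]$ of $\OG qmn$ given by (b) and (c) is also an anti-automorphism of $D_\rho$. The dihedral relations hold because they hold on the generators. Finally, the map in (d) changes $\omega$ by a multiple of $\deg$, and so preserves $\chi_\rho$.
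\end{proof}

\section{The graded isomorphisms between twists}\label{s:graded}

\subsection{Octahedra}

Fix $A=\OG qmn^\chi\in\FF$. We call the six minors appearing in (F4) an \emph{octahedron}, on the set $\{i,j,k,l\}$ and with base $S$. They form three \emph{opposite} pairs, one for each splitting of $\{i,j,k,l\}$ into two $2$-subsets. The minors $[Sik]$ and $[Sjl]$ are the \emph{diagonals} and the other four are the \emph{sides}. Because $2\le m\le n-2$, every minor belongs to some octahedron.

\begin{lem}\label{lem:oct}
Every octahedron in $A$ has the following properties.
\begin{enumerate}[\rm(a)]
\item There is a linear relation between $[Sik][Sjl]$, $[Sij][Skl]$ and $[Sil][Sjk]$ in which all three coefficients are nonzero.
\item The products of opposite minors span a $2$-dimensional space, and the two products of the diagonals form a basis of it. The diagonals are the only two members that do not quasi-commute.
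\item The scalar
\[
\nu(J)=\frac{\kappa_A(J,Sij)\,\kappa_A(J,Skl)}{\kappa_A(J,Sil)\,\kappa_A(J,Sjk)}
\]
equals $1$ if $[J]$ is a side, $q^{-2}$ if $J=Sik$, and $q^2$ if $J=Sjl$.
\end{enumerate}
\end{lem}

\begin{proof}
None of these statements is affected by twisting; for (c) this is because $\ep_{Sij}+\ep_{Skl}=\ep_{Sil}+\ep_{Sjk}$. In the untwisted algebra they are read off from (F2) and (F4), using $q\ne q^{-1}$ and the independence of the standard monomials $[Sij][Skl]$ and $[Sik][Sjl]$.
\end{proof}

\begin{lem}\label{lem:diag}
An automorphism of $A$ of the form $[I]\mapsto t_I[I]$ belongs to $\HH$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:oct}(a) and (b) give $t_{Sij}t_{Skl}=t_{Sik}t_{Sjl}=t_{Sil}t_{Sjk}$. So, for $i\ne j$ and an $(m-1)$-set $U$ avoiding $i$ and $j$, the ratio $r(i,j)=t_{U\cup\{i\}}/t_{U\cup\{j\}}$ is unchanged when one element of $U$ is replaced. It is therefore independent of $U$. Choosing $U$ to avoid three given indices shows that $r(i,j)r(j,k)=r(i,k)$. Setting $r(1,1)=1$, we obtain $t_I=t\prod_{i\in I}r(i,1)$ for a constant $t$. This is the value at $\ep_I$ of a character of $L$.
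\end{proof}

\begin{lem}\label{lem:der}
Let $0\ne\mu\in L$ with $\deg\mu=0$. A derivation $\partial$ of $A$ that shifts contents by $\mu$ is zero.
\end{lem}

\begin{proof}
Suppose that $\partial[I]\ne0$. Then $\mu=\ep_P-\ep_Q$, where $Q\subseteq I$, $P\cap I=\emptyset$ and $|P|=|Q|\ge1$. Moreover, $\partial[J]=0$ unless $J$ contains $Q$ and avoids $P$.

If $|P|\ge2$, take the octahedron containing $[I]$ on a set made of two elements of $P$ and two of $Q$. Its five other members are killed by $\partial$. Applying $\partial$ to the relation in Lemma~\ref{lem:oct}(a) contradicts the fact that $A$ is a domain.

So $P=\{a\}$ and $Q=\{b\}$. Choose $i\in I\setminus\{b\}$ and $j\notin I\cup\{a\}$, and consider the octahedron on $\{a,b,i,j\}$ with base $S=I\setminus\{b,i\}$. We have
\[
\partial[Sbi]=\lambda[Sai],\qquad\partial[Sbj]=\lambda'[Saj],
\]
and $\partial$ kills the other four members. Here $\lambda\ne0$, and Lemma~\ref{lem:oct}(a) forces $\lambda'\ne0$. If $[Sab]$ and $[Sij]$ were the diagonals, then $\partial$ would kill $[Sbi][Saj]$ by Lemma~\ref{lem:oct}(b), which it does not.

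Exchanging $i$ and $j$ if necessary, we may therefore assume that the diagonals are $[Sbi]$ and $[Saj]$. Apply $\partial$ to the quasi-commutation relation between the side $[Sbj]$ and $[J]$, for $J=Saj$, $Sai$, $Sab$, $Sij$. We find that $\kappa_A(Saj,J)=\kappa_A(Sbj,J)$ for these four sets. The case $J=Saj$ says that $[Sbj]$ and $[Saj]$ commute, so the equality holds for $J=Sbj$ too. It thus holds for all four sides, and $\nu(Saj)=\nu(Sbj)$. By Lemma~\ref{lem:oct}(c) this gives $q^2=1$, a contradiction.
\end{proof}

The next lemma uses the tangent space argument of Bell and Zhang (\cite{BellZhang}).

\begin{lem}\label{lem:aug}
Among the ideals $\mathfrak m$ of codimension one in $A$, the ideal $A_{\ge1}$ is the only one for which $\dim\mathfrak m/\mathfrak m^2$ is maximal.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the kernel of $e\colon A\to\K$. The $\binom nm$ elements $[I]-e([I])$ span $\mathfrak m/\mathfrak m^2$, and they form a basis if $\mathfrak m=A_{\ge1}$. Suppose that $e([I])\ne0$, and let $[J]$ be opposite to $[I]$ in some octahedron. Lemma~\ref{lem:oct}(a) gives a linear relation in $\mathfrak m/\mathfrak m^2$ in which $[J]-e([J])$ has a nonzero coefficient.
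\end{proof}

\subsection{The classification}

Let $A'=\OG{q'}{m'}{n'}^{\chi'}$ be a second member of $\FF$, with lattice $L'$ and torus $\HH'$.

\begin{defn}
A bijection $\pi$ from the index sets of the minors of $A$ to those of $A'$ is \emph{dihedral} if $n'=n$ and, for some $w\in I_2(n)$, either $m'=m$ and $\pi(I)=w(I)$ for all $I$, or $m'=n-m$ and $\pi(I)=w(I^{\mathsf c})$ for all $I$. An automorphism $\varphi$ of $A$ is \emph{unipotent} if $\varphi([I])-[I]\in A_{\ge2}$ for all $I$. The group of unipotent automorphisms is denoted by $\UU(A)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $A,A'\in\FF$.
\begin{enumerate}[\rm(a)]
\item Every graded isomorphism $A\to A'$ has the form $[I]\mapsto t_I[\pi(I)]$, with $t_I\in\K^*$ and $\pi$ dihedral.
\item A dihedral bijection $\pi$ arises in this way if and only if
\begin{equation}\label{eq:crit}
\kappa_{A'}(\pi(I),\pi(J))=\kappa_A(I,J)\quad\text{for all adjacent } I,J.
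\end{equation}
In that case $\HH$ acts simply transitively on the graded isomorphisms inducing $\pi$.
\item Every isomorphism $A\to A'$ is uniquely a composition $\psi\circ\varphi$, with $\psi$ a graded isomorphism and $\varphi\in\UU(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume that $\K$ is algebraically closed. The graded automorphisms of $A$ form a closed subgroup $G$ of $\mathrm{GL}(A_1)$ containing $\HH$. Its Lie algebra consists of degree-preserving derivations of $A$, so by Lemma~\ref{lem:der} the adjoint action of $\HH$ on it is trivial. The centraliser of a torus has as its Lie algebra the fixed points of that torus (\cite[Section~18.4]{Hum}), so $\HH$ centralises the identity component $G^\circ$. The minors have distinct weights, so $G^\circ$ acts diagonally on them, and $G^\circ=\HH$ by Lemma~\ref{lem:diag}.

A graded isomorphism $A\to A'$ therefore conjugates $\HH$ onto $\HH'$. It follows that it has the form $[I]\mapsto t_I[\pi(I)]$ and that $\ep_I\mapsto\ep_{\pi(I)}$ extends to an isomorphism $L\to L'$. In particular, $n=n'$.

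Two distinct sets $I,J$ are adjacent exactly when no other unordered pair has the sum $\ep_I+\ep_J$. So $\pi$ preserves adjacency, and the lattice isomorphism permutes the roots $\ep_i-\ep_j$. Every automorphism of this root system has the form $\pm w$ with $w\in S_n$. The average of the $\ep_I$ is sent to the average of the $\ep_{\pi(I)}$, whence
\[
\ep_{\pi(I)}-\tfrac{m'}n(1,\dots,1)=\pm w\bigl(\ep_I-\tfrac mn(1,\dots,1)\bigr).
\]
Comparing the positive coordinates gives $\pi(I)=w(I)$ or $\pi(I)=w(I^{\mathsf c})$, according to the sign.

In both cases $\pi$ takes an octahedron on a set $Q$ to one on $w(Q)$, and acts on splittings by $w$. By Lemma~\ref{lem:oct}(b) it takes diagonals to diagonals. So $w$ preserves the crossing relation on the chords of a convex $n$-gon with vertices $1,\dots,n$. The edges of the polygon are the chords that cross no other chord, so $w$ permutes the edges and $w\in I_2(n)$.

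(b) Condition \eqref{eq:crit} is clearly necessary, and the last assertion is Lemma~\ref{lem:diag}. Assume \eqref{eq:crit}. Composing twists of the maps in Lemma~\ref{lem:basic}(a), (b) and (d), we obtain an isomorphism $[I]\mapsto[\pi(I)]$ from $A$ onto some member of $\FF$. We may thus assume that $\pi$ is the identity.

The value of $\nu$ on a diagonal involves only adjacent pairs, so $q'^2=q^2$. By Lemma~\ref{lem:basic}(e) we may assume that $q'=q$. Then \eqref{eq:kappa} shows that $\beta_\chi$ and $\beta_{\chi'}$ agree on $(\ep_I,\ep_J)$ whenever $J$ is equal or adjacent to $I$. For fixed $I$ these $\ep_J$ generate $L$, so $\beta_\chi=\beta_{\chi'}$. Hence there is an isomorphism $A\to A'$ that rescales the minors.

(c) By Lemma~\ref{lem:aug}, an isomorphism maps $A_{\ge k}=(A_{\ge1})^k$ onto $A'_{\ge k}$ for every $k$. We can, and must, take $\psi$ to be the associated graded map.
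\end{proof}

\begin{cor}\label{cor:untwisted}
Under the standing hypotheses on the parameters, $\OG qmn\cong\OG{q'}{m'}{n'}$ if and only if $n'=n$, $m'\in\{m,n-m\}$ and $q'=q^{\pm1}$. The group of graded automorphisms of $\OG qmn$ is $\HH$ if $n\ne2m$, and $\HH\rtimes\Z/2\Z$ if $n=2m$.
\end{cor}

\begin{proof}
On adjacent pairs $\kappa$ takes the values $q^{\pm1}$, so the first statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}. Since $q\ne q^{-1}$, the only dihedral bijections preserving \eqref{eq:kappa} are the identity and $I\mapsto w_0(I^{\mathsf c})$.
\end{proof}

Theorem~\ref{thm:main} shows that no permutation outside $I_2(n)$ is induced by an isomorphism or anti-isomorphism of twists. One can also rule out actions of $S_n$ that are unrelated to the index sets.

\begin{cor}
The group of automorphisms and anti-automorphisms of $A\in\FF$ has no nontrivial perfect subgroup. In particular, for $n\ge5$, every action of $S_n$ on $A$ by such maps factors through the sign.
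\end{cor}

\begin{proof}
The quotient of this group by $\UU(A)$ is solvable, by Theorem~\ref{thm:main}, so a perfect subgroup lies in $\UU(A)$. For $k\ge2$, let $\UU_k$ consist of the automorphisms with $\varphi([I])-[I]\in A_{\ge k}$ for all $I$. Each $\UU_k/\UU_{k+1}$ embeds in the additive group $\mathrm{Hom}_\K(A_1,A_k)$, and $\bigcap_k\UU_k$ is trivial.
\end{proof}

\begin{remark}
The standing hypotheses cannot be dropped. If $q^2=1$ or $m\in\{1,n-1\}$, then the commutative coordinate ring is a twist of $\OG qmn$, and all of $S_n$ acts on it.
\end{remark}

\section{Unipotent automorphisms}\label{s:unipotent}

A unipotent automorphism stays unipotent when the field is extended. When proving that such an automorphism is trivial, we may and do assume that $\K$ is algebraically closed.

\subsection{Embedding in a quantum torus}

If $Y_1,\dots,Y_N$ generate a quantum torus and $v\in\Z^N$, we write $Y^v=Y_1^{v_1}\cdots Y_N^{v_N}$. The following proposition extracts what we need from the theory of quantum cluster algebras.

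\begin{prop}\label{prop:torus}
Let $A\in\FF$ and let $[I]$ be a minor. There are quasi-commuting minors $Y_1,\dots,Y_N$, including $[I]$ and all the consecutive minors, such that $A$ is an $L$-graded subalgebra of the quantum torus $\TT$ on the generators $Y_1,\dots,Y_N$. Furthermore,
\begin{enumerate}[\rm(a)]
\item the consecutive minors occur only with nonnegative exponents in the elements of $A$;
\item if $Y^v$ is central in $\TT$, then $q^{2v_k}=1$ for each non-consecutive $Y_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $I$ to a maximal collection of pairwise weakly separated $m$-sets. Such a collection contains every $M_\alpha$ and has $N$ members. Any two such collections are connected by \emph{square moves}, which exchange the diagonals of an octahedron whose four sides are present (\cite{OPS}).

First let $q$ be an indeterminate and let $\chi$ be trivial. By Jensen, King and Su (\cite[Section~8]{JKS}; see also \cite{GL}), the minors of each maximal collection form the cluster of a quantum seed. Its exchange matrix is that of the classical cluster structure of \cite{Scott}, its frozen variables are the $[M_\alpha]$, and square moves are mutations. By the quantum Laurent phenomenon (\cite[Section~5]{BZ}), every minor is a Laurent polynomial in the $Y_k$ over $\Z[q^{\pm1/2}]$.

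For (a) we use the positivity argument of Fomin and Zelevinsky (\cite{FZ}). Fix a consecutive minor $a$. We claim that in every other minor the lowest exponent of $a$ is $0$, and that the part with exponent $0$ specialises at $q^{1/2}=1$ to a function that is positive on $\mathbb R_{>0}^N$. This is true in the initial cluster. In a relation (F4), neither diagonal is $a$, and at most one of the two terms on the right has $a$ as a factor. So the claim is preserved by square moves.

Let $b_k\in\Z^N$ be the column of the exchange matrix belonging to a non-consecutive $Y_k$. Compatibility of the seed means that $Y^{b_k}Y_j=q^{\pm d_k\delta_{jk}}Y_jY^{b_k}$ with $d_k>0$. The $d_k$ are unchanged by mutation (\cite[Proposition~3.4]{BZ}), and they are all equal because the principal part of the exchange matrix is skew-symmetric with connected quiver. At a square move, Lemma~\ref{lem:oct}(c) shows that their common value is $2$. Moreover, $Y^{b_k}$ has content $0$. Indeed, in the classical coordinate ring $Y_k$ divides the sum of the two exchange monomials (\cite{Scott}). If their contents differed it would divide both, which is impossible as the Pl\"ucker coordinates are non-associate primes.

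Now specialise to $\K$. We obtain a homomorphism from $\OG qmn$ to a quantum torus, whose image contains the generators $Y_k$ and so has Gelfand--Kirillov dimension $N$. A proper quotient of a domain of dimension $N$ has smaller dimension (\cite[Proposition~3.15]{KrLe}), so the map is injective. It preserves contents, as one sees by clearing denominators and using the linear independence of the monomials $Y^v$. Finally, twist both algebras by $\chi$. This does not alter (a), nor the commutation relations of the elements $Y^{b_k}$, which have content $0$. A central $Y^v$ commutes with $Y^{b_k}$, and this gives (b).
\end{proof}

\subsection{Extremal rays}

Fix $\TT$ as above, and let $\varphi\in\UU(A)$ be different from the identity. Write
\[
\varphi(Y_i)=Y_i(1+u_i),\qquad\varphi^{-1}(Y_i)=Y_i(1+u_i'),
\]
where $u_i,u_i'\in\TT$ have terms of positive degree only. Let $C(\varphi)\subset\mathbb R^N$ be the convex cone generated by the exponent vectors occurring in the $u_i$ and $u_i'$. Since $\varphi$ is determined by its values on the $Y_i$, this is a nonzero pointed polyhedral cone.

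The idea of restricting $\varphi$ to an extremal ray of this cone is Yakimov's. He used it in \cite{Yak-rig} to prove that the rays are central when $\TT$ is saturated, that is, when every element with a central positive power is itself central. The argument below needs no such hypothesis, and it gives the additional information in (b), which is what we shall use at roots of unity.

\begin{lem}\label{lem:ray}
Let $v\in\Z^N$ be the primitive vector on an extremal ray of $C(\varphi)$. Then
\begin{enumerate}[\rm(a)]
\item $Y^v$ is central in $\TT$, and
\item there are integers $k_i$ with $\sum_ik_iv_i=-1$, such that $k_i=0$ whenever $\varphi(Y_i)=Y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat\TT$ be the algebra of series $\sum_{d\ge d_0}x_d$ with $x_d\in\TT$ of degree $d$. The $\varphi(Y_i)$ are units of $\widehat\TT$ obeying the same commutation relations as the $Y_i$, so they define a continuous endomorphism of $\widehat\TT$. It agrees with $\varphi$ on $A$, by clearing denominators, and we again call it $\varphi$. The same construction applied to $\varphi^{-1}$ gives its inverse.

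Put $z=Y^v$, and let $\widehat\TT_C$ be the subalgebra of series with exponents in $C(\varphi)$. Because the ray is extremal, deleting all terms off the ray is a homomorphism $\pr\colon\widehat\TT_C\to\K[[z]]$. It commutes with conjugation by monomials. Set
\[
f_i(z)=\pr(1+u_i),\qquad g_i(z)=\pr(1+u_i').
\]
These are polynomials with constant term $1$. They are not all equal to $1$, since an extremal ray contains one of the generators of the cone.

For $w\in\Z^N$ we have $\varphi(Y^w)=Y^wU_w$, where $U_w\in\widehat\TT_C$ is a product of conjugates by monomials of the elements $(1+u_i)^{\pm1}$. So $\varphi$ preserves $\widehat\TT_C$ and the kernel of $\pr$, and it induces on $\K[[z]]$ the substitution $z\mapsto F(z)=z\pr(U_v)$. The series $\pr(U_v)$ is a product of factors $f_i(\lambda z)^{\pm1}$ with $\lambda\in\K^*$, so $F$ is a rational function. The same applies to $\varphi^{-1}$. Thus $F$ has a rational inverse under composition, and so has degree one. As $F(z)=z+O(z^2)$, we conclude that
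\[
F(z)=\frac z{1+\gamma z}\quad\text{for some }\gamma\in\K.
\]

The identity $\varphi(\varphi^{-1}(Y_i))=Y_i$ gives $f_i(z)\,g_i(F(z))=1$. If $\gamma=0$ this forces $f_i=g_i=1$ for all $i$, so $\gamma\ne0$. Clearing denominators shows that $f_i$ divides a power of $1+\gamma z$. Hence $f_i=(1+\gamma z)^{k_i}$ for some integer $k_i$, which is zero if $u_i=0$.

Write $Y_i^{-1}zY_i=\lambda_iz$. Applying $\varphi$ and then $\pr$ gives $F(\lambda_iz)=\lambda_iF(z)$, and so $\lambda_i=1$ because $\gamma\neq0$. This proves (a). It follows that $\pr(U_v)=\prod_if_i^{v_i}$, that is, $(1+\gamma z)^{-1}=(1+\gamma z)^{\sum k_iv_i}$. This proves (b).
\end{proof}

\begin{prop}\label{prop:frozen}
For any $A\in\FF$, a unipotent automorphism that fixes the consecutive minors is the identity.
\end{prop}

\begin{proof}
If not, take $v$ and $k_i$ as in Lemma~\ref{lem:ray}. Then $k_i=0$ when $Y_i$ is consecutive, and $q^{2v_i}=1$ otherwise, by Proposition~\ref{prop:torus}(b). So $q^{-2}=\prod_iq^{2k_iv_i}=1$, a contradiction.
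\end{proof}

\subsection{The groupoid when $q$ is not a root of unity}

\begin{thm}\label{thm:generic}
Let $A=\OG qmn^\chi\in\FF$, where $q$ is not a root of unity and $\chi$ is arbitrary. Then $\UU(A)$ is trivial. Consequently every isomorphism or anti-isomorphism from $A$ to a member of $\FF$ is graded, and Theorem~\ref{thm:main} lists them all.
\end{thm}

\begin{proof}
Suppose that $\varphi\in\UU(A)$ is not the identity. Let $[I]$ be a non-consecutive minor and choose $\TT$ with $Y_1=[I]$. By Lemma~\ref{lem:ray}(a) and Proposition~\ref{prop:torus}(b), the extremal rays of $C(\varphi)$ involve only consecutive minors, and so the same is true of the whole cone. Thus $u_1$ and $u_1'$ are Laurent polynomials in the consecutive minors. They are polynomials by Proposition~\ref{prop:torus}(a), and so they lie in $A$. Now $(1+u_1)\,\varphi(1+u_1')=1$, and the units of the connected graded domain $A$ are scalars. So $u_1=0$ and $\varphi$ fixes $[I]$.

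The diagonals of an octahedron are never consecutive, so they are fixed. By Lemma~\ref{lem:oct}(b), $\varphi$ then fixes the product $[J][J']$ of any two opposite minors. Comparing highest degrees gives $\varphi([J])=[J]$. Every minor lies in an octahedron, so $\varphi$ is the identity, a contradiction.
\end{proof}

The algebra of Theorem~\ref{thm:action} therefore has all the dihedral and torus symmetry of the Poisson structure in \cite{Yak-cyc}, and, apart from complementation, no more.

\begin{cor}
If $q$ is not a root of unity, the group of all automorphisms and anti-automorphisms of $D_\rho$ is $\HH\rtimes I_2(n)$ when $n\ne2m$, and $\HH\rtimes(I_2(n)\times\Z/2\Z)$ when $n=2m$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:generic} this group maps to the group of dihedral bijections, and Theorem~\ref{thm:action} provides a splitting. An anti-automorphism in the kernel would give $\kappa=\kappa^{-1}$, and so $q^4=1$ by Lemma~\ref{lem:oct}(c). The kernel is therefore $\HH$.
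\end{proof}

\section{Automorphisms at roots of unity}\label{s:roots}

\subsection{A skew polynomial extension}

Let $A\in\FF$, and put $a=[M_0]=[1,\dots,m]$ and $y=[1,\dots,m-1,m+1]$. Call $I$ \emph{special} if $m\in I$ and $m+1\notin I$. In that case let $I'$ be obtained from $I$ by replacing $m$ with $m+1$. Let $B$ be the subalgebra of $A$ generated by the minors that are not special. It contains $y$, each $[I']$, and every consecutive minor except $a$.

\begin{lem}\label{lem:ore}
With this notation,
\begin{enumerate}[\rm(a)]
\item $y$ quasi-commutes with each generator of $B$;
\item for each special $I$ there is $\lambda_I\in\K^*$ with $y[I]-\lambda_Ia[I']\in B$;
\item if $g\in A$ and $yg\in aA$, then $g\in aA$;
\item the powers of $a$ are left linearly independent over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Each statement can be tested on $L$-homogeneous elements, so we may take $\chi$ to be trivial. Part (a) follows from (F2). For (b), apply (F3) with $U=\{1,\dots,m-1\}$ and $W=I\cup\{m+1\}$; the terms with $j\ne m,m+1$ lie in $B$. For (c), the minor $a$ is the least one and $y$ is the least of the rest. By (F1), the standard monomials not involving $a$ give a basis of $A/aA$, and left multiplication by $y$ maps this basis injectively into itself.

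For (d) we use a quantum column operation. Let $\tau$ be the automorphism of $\OM qmn$ that scales column $m$ by $q^{-1}$ and column $m+1$ by $q$, and adjoin a skew polynomial variable $\xi$ with $\xi x=\tau(x)\xi$. We claim that
\[
X_{rm}\mapsto X_{rm}+X_{r,m+1}\,\xi,\qquad X_{rj}\mapsto X_{rj}\quad(j\ne m)
\]
defines a homomorphism $\OM qmn\to\OM qmn[\xi;\tau]$. The relations between column $m$ and a column $j\ne m,m+1$ are preserved, because $\xi$ commutes with column $j$, and columns $m$ and $m+1$ have the same relations with it. Let $\left(\begin{smallmatrix}x_1&z_1\\x_2&z_2\end{smallmatrix}\right)$ be a submatrix in columns $m$ and $m+1$. The remaining relations follow from
\begin{gather*}
(z_r\xi)z_r=qz_r(z_r\xi),\qquad z_1(z_2\xi)=(z_2\xi)z_1,\qquad (z_1\xi)z_2-z_2(z_1\xi)=(q-q^{-1})z_1(z_2\xi),\\
x_1z_2+q^{-1}z_1x_2=qx_2z_1+z_2x_1,\qquad (z_1\xi)(z_2\xi)=q(z_2\xi)(z_1\xi).
\end{gather*}

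Now use the second formula for a minor. It shows that $a\mapsto a+y\xi$. It also shows that the generators of $B$ are fixed: if $m,m+1\in I$ then the extra terms cancel in pairs, since $z_1\xi z_2-qz_2\xi z_1=0$. If $b_0,\dots,b_k\in B$ with $b_k\ne0$, the image of $\sum_jb_ja^j$ has the nonzero leading term $b_k(y\xi)^k$. This proves (d).
\end{proof}

As a domain of finite Gelfand--Kirillov dimension, $A$ has a division ring of fractions. Inside it let $B_y=\bigcup_ky^{-k}B$, which is a subalgebra by (a). For each $\alpha$, define $\sigma_\alpha\in\HH$ by $[M_\alpha]x=\sigma_\alpha(x)[M_\alpha]$. Then $\sigma_0$ acts on $B_y$, and parts (b) and (d) give
\begin{equation}\label{eq:ore}
A\subseteq\bigoplus_{j\ge0}B_ya^j=B_y[a;\sigma_0].
\end{equation}

\subsection{A criterion for non-graded automorphisms}

\begin{defn}
A \emph{twin} of $[M_\alpha]$ is an element $g\in A\setminus[M_\alpha]A$ such that $gx=\sigma_\alpha(x)g$ for all $x\in A$.
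\end{defn}

The automorphisms constructed in the next proof are triangular, like those found for quantum matrices in \cite{GaLa}.

\begin{thm}\label{thm:twin}
Let $A=\OG qmn^\chi\in\FF$. If no consecutive minor has a twin, then every automorphism of $A$ is graded. If some consecutive minor has a twin, and $q$ and the values of $\beta_\chi$ are roots of unity, then $\UU(A)$ is infinite.
\end{thm}

\begin{proof}
Suppose that there are no twins. Let $\varphi\in\UU(A)$ and put $g=\varphi([M_\alpha])$. Then $gx=\sigma(x)g$ for all $x$, where $\sigma=\varphi\sigma_\alpha\varphi^{-1}$. For $x\in A_1$, comparing highest and lowest degrees shows that $\sigma(x)\in A_1$, and the terms of degree two then give $\sigma(x)=\sigma_\alpha(x)$. As $g$ is not a twin, $\varphi([M_\alpha])=[M_\alpha]h$ for some $h\in A$. In the same way $\varphi^{-1}([M_\alpha])=[M_\alpha]h'$, and so $h\varphi(h')=1$. Thus $h$ is a scalar, which must be $1$. By Proposition~\ref{prop:frozen}, $\varphi$ is the identity, and Theorem~\ref{thm:main}(c) gives the first statement.

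For the second, we may rotate using Lemma~\ref{lem:basic}(a). This preserves the hypothesis on $\beta_\chi$, so we may assume that $a$ has a twin $g$. Write $g=\sum_jg_ja^j$ as in \eqref{eq:ore}. Comparing constant terms in $gb=\sigma_0(b)g$ gives $g_0b=\sigma_0(b)g_0$ for all $b\in B_y$. If $g_0$ were zero then some $y^kg$ would lie in $Aa=aA$, contradicting Lemma~\ref{lem:ore}(c). So $g_0\ne0$.

The scalars in Lemma~\ref{lem:ore}(a) are roots of unity. Hence there are infinitely many $e>0$ such that $y^e$ is central in $B$ and $\tilde g=y^eg_0$ lies in $y^2B$. For each of them $\tilde gb=\sigma_0(b)\tilde g$ for all $b\in B_y$. So there are mutually inverse automorphisms $\psi_\pm$ of $B_y[a;\sigma_0]$ that fix $B_y$ and send $a$ to $a\pm\tilde g$. They fix the minors that are not special. For special $I$, Lemma~\ref{lem:ore}(b) gives
\[
\psi_\pm([I])=[I]\pm\lambda_I\,y^{-1}\tilde g\,[I']\in[I]+A_{\ge2}.
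\]
Therefore $\psi_+$ restricts to a unipotent automorphism of $A$. Different values of $e$ give different images of $a$.
\end{proof}

\subsection{The untwisted algebra}

Now let $A=\OG qmn$. We need the integer relations between the commutation exponents of the consecutive minors. (Related commutation matrices are analysed in \cite{BLR}, in order to compute PI degrees.)

For $0\le\alpha<n$ put $h_\alpha(s)=s_1+\dots+s_\alpha$, so that $h_0=0$, and read subscripts modulo $n$. The functions $\deg,h_1,\dots,h_{n-1}$ form a basis of $\mathrm{Hom}(L,\Z)$. Counting the sets in (F2) gives $[M_\alpha][J]=q^{f_\alpha(\ep_J)}[J][M_\alpha]$, where
\[
f_\alpha=e_\alpha\deg-h_\alpha-h_{\alpha+m},\qquad
e_\alpha=\begin{cases}m&\text{if }0\le\alpha<n-m,\\2(\alpha+m-n)&\text{if }n-m\le\alpha<n.\end{cases}
\]
For an integer vector $u=(u_0,\dots,u_{n-1})$, we therefore have
\begin{equation}\label{eq:fu}
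f_u:=\sum_\alpha u_\alpha f_\alpha=\Bigl(\sum_\alpha u_\alpha e_\alpha\Bigr)\deg-\sum_{\alpha\ne0}(u_\alpha+u_{\alpha-m})h_\alpha.
\end{equation}

\begin{lem}\label{lem:arith}
If $n$ is even and $\gcd(m,n)=1$, then $f_u\equiv0\pmod\ell$ implies $u\equiv0\pmod\ell$, for every positive integer $\ell$. In all other cases there is a vector $u$ with entries in $\{0,\pm1\}$, at least one of them equal to $-1$, such that $f_u=0$.
\end{lem}

\begin{proof}
Write $d=\gcd(m,n)$, $m=d\bar m$ and $n=d\bar n$.

Suppose that $\bar n$ is odd, so that $\bar n\ge3$. Put $u_{jm}=(-1)^j$ for $0\le j<\bar n$, and let the other entries be $0$. By \eqref{eq:fu}, $f_u$ is a multiple of $\deg$. The vector $s=\sum_\alpha u_\alpha\ep_{M_\alpha}$ has degree $1$, and $f_u(s)=0$ because the matrix of commutation exponents $f_\alpha(\ep_{M_{\alpha'}})$ is skew-symmetric. So $f_u=0$.

Suppose that $\bar n$ is even, so that $\bar m$ and $\bar n-\bar m$ are odd. For $0\le r<d$, let $u^{(r)}$ have entry $(-1)^j$ in position $r+dj$, for $0\le j<\bar n$, and zeros elsewhere. All the coefficients of the $h_\alpha$ in \eqref{eq:fu} vanish for this vector. The coefficient of $\deg$ is
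\[
\sum_{j=0}^{\bar n-\bar m-1}(-1)^jm-\sum_{j=0}^{\bar m-1}(-1)^j\,2(r+dj)=m-2r-d(\bar m-1)=d-2r.
\]
If $d=2$ we take $u=u^{(1)}$, and if $d\ge3$ we take $u=u^{(1)}+u^{(d-1)}$.

Finally, let $d=1$ with $n$ even, and suppose that $f_u\equiv0\pmod\ell$. Then $u_\alpha\equiv-u_{\alpha-m}$ for all $\alpha\ne0$. Since $m$ is odd and generates $\Z/n\Z$, this gives $u\equiv u_0u^{(0)}$. Hence $f_u\equiv u_0\deg$, and so $u_0\equiv0$.
\end{proof}

\begin{thm}\label{thm:roots}
Let $q\in\K$ be a root of unity with $q^2\ne1$, and let $2\le m\le n-2$. If $n$ is even and $\gcd(m,n)=1$, then the automorphism group of $\OG qmn$ is the torus $\HH\cong(\K^*)^n$. In all other cases $\OG qmn$ has infinitely many automorphisms that are not graded.
\end{thm}

\begin{proof}
Let $o$ be the order of $q$ and let $\ell$ be the order of $q^2$, so that $\ell>1$ and $\ell$ divides $o$.

Suppose that $n$ is even and coprime to $m$, and that $\UU(A)$ is nontrivial. Extend the field and take $v$ as in Lemma~\ref{lem:ray}. Let $u_\alpha$ be the exponent of $[M_\alpha]$ in $Y^v$. By Proposition~\ref{prop:torus}(b), all the other exponents are divisible by $\ell$. The $Y_j$ commute up to powers of $q$ and $Y^v$ is central, so $f_u$ vanishes modulo $\ell$ on the content of every $Y_j$. These contents generate $L$, because $A\subseteq\TT$. By Lemma~\ref{lem:arith}, every entry of $v$ is therefore divisible by $\ell$, contradicting Lemma~\ref{lem:ray}(b). So all automorphisms are graded, and Corollary~\ref{cor:untwisted} applies with $n\ne2m$.

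In the other cases, take $u$ as in Lemma~\ref{lem:arith} and choose $\alpha$ with $u_\alpha=-1$. Put
\[
g=\prod_{\alpha'\ne\alpha}[M_{\alpha'}]^{\,u_{\alpha'}+o}.
\]
Since $\sum_{\alpha'\ne\alpha}u_{\alpha'}f_{\alpha'}=f_\alpha$, we have $gx=\sigma_\alpha(x)g$ for all $x\in A$. After a rotation taking $[M_\alpha]$ to $a$, the element $g$ becomes a nonzero element of $B$, and $B\cap aA=0$ by \eqref{eq:ore}. So $g$ is a twin of $[M_\alpha]$, and Theorem~\ref{thm:twin} completes the proof.
\end{proof}

\begin{remark}
The smallest algebras in the first case of Theorem~\ref{thm:roots} are $\OG q38\cong\OG q58$, and every $\OG q2n$ falls in the second. In $\OG q24$ the minor $[14]$ is a twin of $[23]$. If $q$ has order $o\ge3$, a resulting automorphism is
\[
[23]\mapsto[23]+[14][24]^o,\qquad[13]\mapsto[13]+q^{-1}[24]^{o-1}[14]^2,
\]
with the other four minors fixed.
\end{remark}

\end{document}
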